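\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ls}{(-\Delta)^s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf #1}\ }

\title[Partial regularity for stationary fractional NS]
{Partial regularity along stream tubes for the three-dimensional
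stationary fractional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study suitable weak solutions of the stationary Navier--Stokes
equations in $\R^3$ with dissipation $(-\Delta)^s$ and a bounded force.
For $\frac12\le s<\frac56$ we prove that the singular set has zero
$(5-6s)$-dimensional upper Minkowski content. This strengthens the
Hausdorff estimate of Tang and Yu and extends it to the critical
exponent $s=\frac12$. We also prove partial regularity when transport
is of higher order than dissipation: for
$\frac{\sqrt3-1}2<s<\frac12$, the singular set has Minkowski dimension
at most
\[
\frac{3(5-6s)}{3-2s+4s^2}<3 .
\]
Suitable weak solutions exist throughout this range, although the
energy does not control the cubic flux. Both estimates follow from an
$\varepsilon$-regularity criterion for the dissipation in a single
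stream tube. Its proof uses cutoff functions, built from the solution,
that absorb the energy flux into the transport term.
\end{abstract}

\maketitle
\noindent\textbf{Keywords.}
Stationary fractional Navier--Stokes equations, partial regularity,
supercritical dissipation, stream tubes, Minkowski dimension.

\tableofcontents

\section{Introduction}
\subsection{Background and Main Results}

Let $0<s<1$. This paper concerns the system
\begin{equation}\label{NS}
\Ls u+(u\cdot\nabla)u+\nabla p=f,\qquad \dv u=0\qquad\text{in }\R^3,
\end{equation}
for a velocity $u$ and a pressure $p$. The force $f$ is always assumed
to be bounded and divergence free.

Partial regularity for the Navier--Stokes equations begins with
Scheffer \cite{Sch77} and Caffarelli, Kohn and Nirenberg \cite{CKN82}.
For the classical stationary system in dimension $n$, the singular set
of a suitable weak solution is $\mathcal H^{n-4}$-null when $n=5$
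(Struwe \cite{St88}) and when $n=6$ (Dong and Strain \cite{DS12}).
Tang and Yu \cite{TY15} treated the time-dependent fractional system
for $\frac34<s<1$, and Chen and Wei \cite{CW16} added the endpoint
$s=\frac34$. For the stationary system \eqref{NS}, Tang and Yu
\cite{TY16} proved that the singular set $\cS$ satisfies
\begin{equation}\label{TY}
\mathcal H^{5-6s}(\cS)=0\qquad\text{if }\tfrac12<s<\tfrac56 .
\end{equation}
The energy is scale invariant at $s=\frac56$. Other dimensions and
exponents are studied in \cite{GM17,Chen18}.

Estimates for the Minkowski dimension are harder to obtain, because
they require a criterion at one scale. For the classical
time-dependent system in three dimensions, Wang and Yang \cite{WY19}
obtained the bound $\frac76$, to be compared with the Hausdorff bound
$1$. See Kwon and O\.za\'nski \cite{KO22} for the time-dependent
fractional system. For the five-dimensional stationary system, Ren,
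Wang and Wu \cite{RWW17} noted the bound $\frac{15}{13}$ and asked
whether $1$ can be reached. Li and Yu \cite{LY26} recently proved that
it can.

The estimate \eqref{TY} leaves two questions open.
{\bf Does the exponent $5-6s$ also bound the Minkowski dimension of the
singular set? Does partial regularity persist for $s\le\frac12$, where
the dissipation no longer has higher order than the transport?}
Theorem~\ref{thm:dim} answers the first question in the whole range of
\eqref{TY}, and the second for $s>\frac{\sqrt3-1}2$. To our knowledge,
no partial regularity theorem for \eqref{NS} was available below
$s=\frac12$.

Put $2^*=\frac6{3-2s}$ and
\[
\langle v,w\rangle_s=\frac{c_s}2\iint
\frac{(v(x)-v(y))\cdot(w(x)-w(y))}{|x-y|^{3+2s}}\,dx\,dy,
\qquad [v]_s^2=\langle v,v\rangle_s,
\]
where $c_s$ makes this the Dirichlet form of $\Ls$. Let
$\dot H^s=\{v\in L^{2^*}(\R^3):[v]_s<\infty\}$, with dual
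$\dot H^{-s}$. The Riesz transforms are denoted by $\mathcal R_i$.

\begin{definition}\label{def}
A pair $(u,p)$ is a \emph{suitable weak solution} of \eqref{NS} if:

(i) $u\in\dot H^s$ and
$p=\mathcal R_i\mathcal R_j(u_iu_j)\in L^{2^*/2}(\R^3)$;

(ii) \eqref{NS} holds in distributions, with the convective term
written as $\dv(u\otimes u)$;

(iii) the local energy inequality
\begin{equation}\label{LEI}
\langle u,u\phi\rangle_s\le
\int\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\phi+\int f\cdot u\,\phi
\end{equation}
holds for every compactly supported Lipschitz function $\phi\ge0$ with
\begin{equation}\label{adm}
(|u|^2+|p|)\,|u|\,|\nabla\phi|\in L^1(\R^3).
\end{equation}
\end{definition}

If $s\ge\frac12$, then $2^*\ge3$. In that case \eqref{adm} is
automatic, and by mollification it suffices to require \eqref{LEI} for
smooth $\phi$. This is the usual local energy inequality. It is often
written with the Caffarelli--Silvestre extension $u^*$; the two forms
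agree because $\int y^{1-2s}\nabla u^*:\nabla(u^*\Phi)$ is a constant
multiple of $\langle u,u\Phi(\cdot,0)\rangle_s$.

We call a point \emph{regular} if $u$ is H\"older continuous near it
with an exponent larger than $\max\{0,1-2s\}$. Near such a point $u$ is
smooth if $f$ is smooth (Lemma~\ref{lem:smooth}). The remaining points
form the closed set $\cS$.

Fix a radial mollifier $0\le\varrho\in C_c^\infty(B_{1/2})$, and put
$\varrho_r=r^{-3}\varrho(\cdot/r)$ and $u_r=\varrho_r*u$. The field
$u_r$ is divergence free and bounded together with all its
derivatives. It therefore has a global volume-preserving flow
$X_r(t,x)$. Set
\[
d_r(y)=\int_{|z|<r}\frac{|u(y+z)-u(y)|^2}{|z|^{3+2s}}\,dz,\qquad
K(y)=(1+|y|)^{-4},\qquad K_r=r^{-3}K(\cdot/r).
\]
The scale-invariant dissipation in the stream tube of width $r$
through $x$ is
\begin{equation}\label{Edef}
\cE(x,r)=r^{4s-2}\int_{-r^{2s}}^{r^{2s}}(K_r*d_r)\big(X_r(t,x)\big)\,dt .
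\end{equation}
The scale-invariant mean velocity and force are
\[
a(x,r)=r^{2s-1}|u_r(x)|,\qquad F(r)=r^{8s-2}\|f\|_{L^\infty}^2 .
\]

\begin{theorem}\label{thm:eps}
Let $\frac13<s<\frac56$, $\kappa=\max\{0,\frac1s-2\}$ and
$\max\{0,1-2s\}<\alpha<\min\{s,1-s\}$. There is
$\varepsilon_*=\varepsilon_*(s,\alpha)>0$ with the following property.
If $(u,p)$ is a suitable weak solution of \eqref{NS} and
\begin{equation}\label{crit}
\big(1+a(x_0,r)\big)^{\kappa}\,\big(\cE(x_0,r)+F(r)\big)\le\varepsilon_*
\end{equation}
for some $x_0\in\R^3$ and $r>0$, then
$u\in C^\alpha_{\rm loc}(B_r(x_0))$.
\end{theorem}

For $s\ge\frac12$ we have $\kappa=0$, so the threshold does not depend
on the mean velocity.

\begin{theorem}\label{thm:dim}
Let $\frac{\sqrt3-1}2<s<\frac56$ and
\[
D(s)=\begin{cases}
5-6s,& s\ge\frac12,\\[4pt]
\dfrac{3(5-6s)}{3-2s+4s^2},& s<\frac12 .
\end{cases}
\]
Then $D(s)<3$. For every suitable weak solution of \eqref{NS}, the set
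$\cS$ is compact and has zero $D(s)$-dimensional upper Minkowski
content:
\begin{equation}\label{mink}
\lim_{r\to0}\frac{|\{x:\dist(x,\cS)<r\}|}{r^{3-D(s)}}=0 .
\end{equation}
In particular $\overline{\dim}_{\rm M}\,\cS\le D(s)$ and
$\mathcal H^{D(s)}(\cS)=0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\frac{\sqrt3-1}2<s<\frac56$, and let
$f\in L^\infty\cap\dot H^{-s}$ be smooth and divergence free, of any
size. Then \eqref{NS} has a weak solution $u\in\dot H^s$ that is smooth
outside a compact set of zero $D(s)$-dimensional upper Minkowski
content.
\end{corollary}

\begin{remark}
For $s\ge\frac12$, the exponent $D(s)$ is the one dictated by the
scaling of the energy. For $s<\frac12$ we do not claim that it is
optimal. If $\frac13<s\le\frac{\sqrt3-1}2\approx0.366$, suitable weak
solutions still exist (Proposition~\ref{prop:exist}) and
Theorem~\ref{thm:eps} applies to them, but our argument gives no bound
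on the size of $\cS$.
\end{remark}

\subsection{Motivation and Outline of Proof}

The dissipation controls the oscillation of $u$ and gives no
scale-invariant bound on $a$. For $s\le\frac12$, passing to a smaller
scale does not reduce $a$, even when $u$ is bounded. A large drift must
therefore be handled at every step of an iteration. In one dissipation
time the fluid travels a distance $ar$, so the natural region is a tube
of width $r$ and length about $(1+a)r$. Since $X_r$ preserves volume,
the integral of $\cE(x,r)$ in $x$ does not depend on the length of
these tubes. Cylinders that follow a mollified flow were used in this
way by Vasseur \cite{Va10} to estimate higher derivatives; see also
\cite{KO22}, and \cite{CH20} for the supercritical quasi-geostrophic
equation.

The main difficulty is the cubic energy flux. Take $r=1$. The tube
contains dissipation of order $P=a\cE$, which may be large and may be
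concentrated in a single unit ball. Viewing $u$ as a time-dependent
solution in a moving frame does not resolve this, since the parabolic
energy controls the flux only for $s\ge\frac34$.

We use instead the Sobolev exponent $q$ of two-dimensional surfaces,
for which $q>3$ as soon as $s>\frac13$. Its pointwise form,
Lemma~\ref{lem:slice}, is a variant of Hedberg's inequality
\cite{He72}. We then let the cutoff narrow in the downstream direction,
at a rate proportional to the dissipation on each cross-section, with
slope at most one. The transport term acquires a good sign and absorbs
the flux, up to an error $a^{3-q}P^{q/2}$. This error is small compared
with $P$ exactly when $a^\kappa\cE$ is small. Two further ingredients
have precedents. Li and Yu \cite{LY26} treat the direction of a large
mean velocity as a time variable and estimate the nonlinearity by a
Sobolev inequality on cross-sections. Cutoffs that vary only across
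well-chosen hypersurfaces appear in Bella and Sch\"affner \cite{BS21}
and in Albritton and Dong \cite{AD23}.

Section~2 contains pointwise estimates for the velocity and the
pressure. In Section~3 we prove a Caccioppoli inequality in a stream
tube, and in Section~4 we deduce an improvement at a smaller scale. The
main results are proved in Section~5. The Appendix treats existence and
higher regularity.

\section{Preliminaries}

From now on $\frac13<s<\frac56$. Constants implicit in $\lesssim$ depend
only on $s$ and on fixed auxiliary functions, unless stated otherwise.
Put
\[
\sigma=\min\{s,\tfrac12\},\qquad q=\frac2{1-\sigma}.
\]
Then $\kappa=\frac1\sigma-2\in[0,1)$, and
\begin{equation}\label{exps}
3<q\le4,\qquad \frac q2-1>\frac12,\qquad
\kappa\Big(\frac q2-1\Big)=2-\frac q2 .
\end{equation}

Besides $d_r$ we use the weaker density $o_r$ and the local oscillation
$m_r$:
\[
o_r(y)=r^{-3-2s}\int_{|z|<r}|u(y+z)-u(y)|^2\,dz,\qquad
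m_r(x)^2=r^{2s-3}\int_{B_r(x)}o_r .
\]
Directly from the definitions,
\begin{equation}\label{sumo}
o_r\le d_r\le d_1\quad(r\le1),\qquad
\sum_{j\ge0}o_{2^{-j}}\lesssim d_1 .
\end{equation}
Let $\cO(x,r)$ be given by \eqref{Edef} with $o_r$ in place of $d_r$,
so that $\cO\le\cE$. We write $d_r[v]$ for the density associated with
another field $v$.

Suitable weak solutions are preserved by rigid motions and by the
scaling
\[
(u,p,f)\longmapsto
\big(r^{2s-1}u(r\,\cdot),\ r^{4s-2}p(r\,\cdot),\ r^{4s-1}f(r\,\cdot)\big).
\]
The values of $\cE,\cO,a,F$ for the rescaled solution at $(x,\theta)$
equal those of the original solution at $(rx,r\theta)$.

Write $p_r=\varrho_r*p$, and similarly for other functions, and set
\[
V=u_1,\quad w=u-V,\quad \pi=p-p_1,\quad
R=(u\otimes u)_1-V\otimes V,\quad W=\sum_{j\ge0}m_{2^{-j}} .
\]
The next two lemmas use only Definition~\ref{def}(i) and $\dv u=0$.

\begin{lemma}\label{lem:moll}
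For every $r>0$,
\begin{equation}\label{moll1}
|u_r-u_{r/2}|+r|\nabla u_r|\lesssim m_r,\qquad
|p_r-p_{r/2}|\lesssim m_r^2 .
\end{equation}
Moreover, almost everywhere,
\begin{equation}\label{moll2}
|\nabla R|\lesssim m_1^2,\qquad |w|^2\lesssim o_1,\qquad
|w|\lesssim W,\qquad |\pi|\lesssim W^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the mean of $u$ on $B_{r/2}(x)$. Jensen's inequality gives
\begin{equation}\label{osc}
r^{-3}\int_{B_{r/2}(x)}|u-c|^2\lesssim m_r(x)^2 .
\end{equation}
The quantities $u_r-u_{r/2}$, $\nabla u_r$ and $R$ do not change when
$u$ is replaced by $u-c$, so \eqref{osc} bounds them as claimed.

The function $\varrho-\varrho_{1/2}$ is radial with mean zero. By
Newton's theorem it equals $\Delta k$ for some
$k\in C_c^\infty(B_{1/2})$. With $k^{(r)}=r^{-1}k(\cdot/r)$, the
pressure equation and $\dv u=0$ give
\[
p_r-p_{r/2}=k^{(r)}*\Delta p
=-\partial_i\partial_jk^{(r)}*\big((u-c)_i(u-c)_j\big).
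\]
Together with \eqref{osc}, this completes \eqref{moll1}. Summing
\eqref{moll1} over $r=2^{-j}$ gives the last two bounds in
\eqref{moll2}. Finally, $|w|^2\lesssim o_1$ follows from
$w(y)=\int\varrho(z)(u(y)-u(y-z))\,dz$.
\end{proof}

Let $\rho_j=2^{-j}$ and
\[
h(x)=\sum_{j\ge0}\rho_j^{-3}\int_{B_{\rho_j}(x)}o_{\rho_j}.
\]

\begin{lemma}\label{lem:slice}
Let $T\subset\R^3$ be a bounded Borel set, and let $\Phi:T\to\R$ be
$L$-Lipschitz with $L>0$. There is a Borel function
$g_\Phi:\R\to[0,\infty]$ such that
\begin{equation}\label{slice1}
\int_\R g_\Phi\lesssim L\int_{T+B_1}d_1,\qquad
\int_Th\lesssim\int_{T+B_1}d_1,
\end{equation}
and
\begin{equation}\label{slice2}
W(x)^q\lesssim g_\Phi\big(\Phi(x)\big)^{\frac q2-1}h(x)
\qquad\text{for a.e. }x\in T .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\Phi$ to an $L$-Lipschitz function on $\R^3$, and define
\[
g_\Phi(\tau)=\sum_{j\ge0}\rho_j^{-1}
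\int_{(T+B_1)\cap\{|\Phi-\tau|\le L\rho_j\}}o_{\rho_j}.
\]
Fubini's theorem and \eqref{sumo} give \eqref{slice1}. Let $x\in T$ and
$g=g_\Phi(\Phi(x))$. Since $|\Phi-\Phi(x)|\le L\rho_j$ on
$B_{\rho_j}(x)$,
\[
m_{\rho_j}(x)\le\min\big\{\rho_j^{\sigma}h(x)^{1/2},\
\rho_j^{\sigma-1}g^{1/2}\big\}.
\]
Use the first bound when $\rho_j^2\le g/h(x)$ and the second otherwise.
Summing the two geometric series gives
$W(x)\lesssim g^{\sigma/2}h(x)^{(1-\sigma)/2}$, which is
\eqref{slice2}.
\end{proof}

We record two elementary facts. First, for every $C_0>0$ there is $C$
such that
\begin{equation}\label{young}
C_0W^2|w|\le\frac k2|w|^2+Ck^{3-q}W^q\qquad\text{for all }k>0 .
\end{equation}
Where $W\le k$, this follows from Young's inequality and
$W^4/k\le k^{3-q}W^q$. Where $W>k$, it follows from $|w|\lesssim W$ and
$W^3\le k^{3-q}W^q$.

Second, let $0\le g\in L^1(\R)$ and let $I$ be an interval with
$|I|\ge2$. The set $\{g>\|g\|_{L^1}\}$ has measure at most one.
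Integrating the normalized indicator function of its complement in $I$,
we obtain a monotone Lipschitz function $\chi$ that passes between the
values $0$ and $1$ across $I$ and satisfies
\[
|\chi'|\le\frac2{|I|},\qquad \chi'=0\ \text{ where }g>\|g\|_{L^1}.
\]
We say that such a transition is \emph{adapted to} $g$.

\section{Uniform estimates in a stream tube}

In Sections~3 and~4, $(u,p)$ is a suitable weak solution, and we work at
$x_0=0$ and $r=1$. We abbreviate
\begin{gather*}
\gamma(t)=X_1(t,0),\qquad E=K*d_1,\qquad O=K*o_1,\qquad a=|V(0)|,
\qquad F=F(1),\\
\cE=\int_{-1}^1E(\gamma(t))\,dt,\qquad
\cO=\int_{-1}^1O(\gamma(t))\,dt,\qquad N=(1+a)^\kappa\cE .
\end{gather*}
The weight satisfies $K*K\lesssim K$, and
\begin{equation}\label{slow}
E(x)\le(1+|x-y|)^4E(y),\qquad O(x)\le(1+|x-y|)^4O(y).
\end{equation}
By Lemma~\ref{lem:moll},
\begin{equation}\label{gradV}
|\nabla V|^2+|\nabla R|\lesssim O\le E .
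\end{equation}
Let $\Gamma$ be the set of points within distance $30$ of
$\gamma([-1,1])$.

\subsection{The mollified flow and the relative energy inequality}

\begin{lemma}\label{lem:flow}
If $\cE$ is sufficiently small, the following statements hold for
$|t|\le1$.

{\rm(i)} For $|x|\le12$,
$|D_xX_1(t,x)-I|\lesssim\cE^{1/2}$ and $|X_1(t,x)-\gamma(t)|\le2|x|$.

{\rm(ii)} $|\gamma'(t)-V(0)|\le a/10$ and
$E(\gamma(t))\lesssim(1+a)\cE$.

{\rm(iii)} $\int_\Gamma d_1\lesssim(1+a)\cE$ and
$\int_\Gamma(|w|^2+O)\lesssim(1+a)\cO$.

{\rm(iv)} If $\theta\le1$ is a power of $2$ and
$\cE\le\varepsilon(\theta)$, then $|X_\theta(t,0)-\gamma(t)|\le\frac14$
and $|u_\theta(0)|\le2(1+a)$.
\end{lemma}

\begin{proof}
By \eqref{slow} and \eqref{gradV}, we have
$|\nabla V|\lesssim E(\gamma(t))^{1/2}$ on $B_{24}(\gamma(t))$. Also
$\int_{-1}^1E(\gamma(t))^{1/2}dt\le(2\cE)^{1/2}$. Gronwall's inequality
and a continuity argument give (i).

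The identity $\gamma'(t)=D_xX_1(t,0)V(0)$ gives the first part of (ii).
Each $t\in[-1,1]$ lies in a subinterval of length $(1+a)^{-1}$, during
which $\gamma$ moves by at most $2$. Averaging \eqref{slow} over this
subinterval gives the second part.

The same observation shows that
$\int_{-1}^1K(\gamma(t)-y)\,dt\gtrsim(1+a)^{-1}$ for $y\in\Gamma$. Hence
\[
\int_\Gamma\psi\lesssim(1+a)\int_{-1}^1(K*\psi)(\gamma(t))\,dt
\qquad\text{for every }\psi\ge0 .
\]
Taking $\psi=d_1$, $o_1$ and $O$ proves (iii).

By \eqref{moll1}, $|u_\theta-V|\le C_\theta E^{1/2}$. As long as
$|X_\theta(t,0)-\gamma(t)|\le1$, the derivative of this difference is
therefore at most $C_\theta E(\gamma(t))^{1/2}$ in modulus. Moreover,
$|u_\theta(0)|\le a+C_\theta((1+a)\cE)^{1/2}$ by (ii). This proves (iv).
\end{proof}

\begin{lemma}\label{lem:rel}
Let $\phi\ge0$ be Lipschitz with compact support, and suppose that
$W^3|\nabla\phi|\in L^1$. Then
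\begin{equation}\label{rel}
\begin{aligned}
\langle w,w\phi\rangle_s\le{}&\frac12\int|w|^2V\cdot\nabla\phi
+\int\Big(\frac{|w|^2}2+\pi\Big)w\cdot\nabla\phi\\
&-\int(w\cdot\nabla V)\cdot w\,\phi+\int(f-f_1+\dv R)\cdot w\,\phi .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The functions $V$ and $p_1$ are bounded, so \eqref{moll2} shows that
$\phi$ satisfies \eqref{adm}. By mollification, the compactly supported
Lipschitz field $V\phi$ is an admissible test function for \eqref{NS}.
Thus
\[
\langle u,V\phi\rangle_s=\int(u\cdot\nabla V)\cdot u\,\phi
+(u\cdot V)\,u\cdot\nabla\phi+pV\cdot\nabla\phi+f\cdot V\phi .
\]
Subtract this from \eqref{LEI}, and use
$\int(u\cdot\nabla V)\cdot V\phi=-\frac12\int|V|^2u\cdot\nabla\phi$. The
result is
\[
\langle u,w\phi\rangle_s\le\int\frac{|w|^2}2u\cdot\nabla\phi
+p\,w\cdot\nabla\phi-(u\cdot\nabla V)\cdot w\,\phi+f\cdot w\,\phi .
\]
The mollified equation $\Ls V+V\cdot\nabla V+\nabla p_1=f_1-\dv R$ gives
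\[
\langle V,w\phi\rangle_s=\int p_1\,w\cdot\nabla\phi
-(V\cdot\nabla V)\cdot w\,\phi+(f_1-\dv R)\cdot w\,\phi .
\]
The difference of the last two formulas is \eqref{rel}.
\end{proof}

\subsection{The Caccioppoli inequality}

The following estimate is the central step. Its constants do not depend
on $a$.

\begin{proposition}\label{prop:cacc}
If $N$ is sufficiently small, then
\begin{equation}\label{cacc}
\int_{-1/2}^{1/2}\int_{B_1(\gamma(t))}d_1\,dy\,dt
\lesssim\cO+F+N^{1/2}\cE .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\cE>0$, and then $E>0$ everywhere. Put
\[
Z=\bigcup_{|t|\le1/2}B_1(\gamma(t)),\qquad
\mathcal B=(1+a)\big(\cO+F+N^{1/2}\cE\big).
\]

\step{Step 1: reduction to the choice of a cutoff.}
We shall construct a set $T$ with $T+B_1\subset\Gamma$ and a Lipschitz
function $\eta$ supported in $T$ such that
\begin{equation}\label{eta}
0\le\eta\le1,\qquad|\nabla\eta|\lesssim1,\qquad
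\eta\ge\tfrac13\ \text{on }Z+B_1,\qquad W^3|\nabla\eta^2|\in L^1 .
\end{equation}
For such a function,
\[
[\eta w]_s^2=\langle w,w\eta^2\rangle_s
+\frac{c_s}2\iint w(x)\cdot w(y)\,
\frac{(\eta(x)-\eta(y))^2}{|x-y|^{3+2s}}\,dx\,dy .
\]
The region $|x-y|<1$ contributes at most $C\int_\Gamma|w|^2$ to the
double integral. Since $s>\frac14$, the Cauchy--Schwarz inequality gives
\[
\int_{|z|\ge1}\frac{|w(x+z)|}{|z|^{3+2s}}\,dz
\le(K*|w|^2)(x)^{\frac12}
\Big(\int_{|z|\ge1}\frac{(1+|z|)^4}{|z|^{6+4s}}\,dz\Big)^{\frac12}
\lesssim O(x)^{\frac12}.
\]
So the remaining region contributes at most $C\int_T(|w|^2+O)$. We now
apply Lemma~\ref{lem:rel} with $\phi=\eta^2$. Using \eqref{moll2},
\eqref{gradV}, Lemma~\ref{lem:flow}(iii) and $|\Gamma|\lesssim1+a$, we
obtain
\begin{equation}\label{four}
[\eta w]_s^2\le I_1+I_2+I_3+I_4+C\mathcal B,
\end{equation}
where
\begin{align*}
I_1&=\frac12\int|w|^2V\cdot\nabla\eta^2,&
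I_2&=C\int W^2|w|\,|\nabla\eta^2|,\\
I_3&=C\int E\,|w|\,\eta^2,&
I_4&=C\int E^{1/2}|w|^2\eta^2 .
\end{align*}

It is enough to arrange that
\begin{equation}\label{goal}
I_1+I_2+I_3+I_4\le C\mathcal B .
\end{equation}
Indeed, $d_1[V]\lesssim O$ by \eqref{slow} and \eqref{gradV}, and
$d_1[w]\lesssim d_1[\eta w]+|w|^2$ on $Z$ by \eqref{eta}. Thus
\eqref{four} and \eqref{goal} give $\int_Zd_1\lesssim\mathcal B$. By
Lemma~\ref{lem:flow}(ii), a given point belongs to $B_1(\gamma(t))$ for
a set of times $|t|\le\frac12$ of measure at most $C/(1+a)$. Fubini's
theorem then yields \eqref{cacc}.

\step{Step 2: bounded drift.}
Suppose that $a\le20$. Then $Z+B_1\subset B_{24}$. Take
$T=\overline{B_{26}}$. On $T+B_1$ we have $E\lesssim\cE$ and
$|V|\lesssim1$. Apply Lemma~\ref{lem:slice} with $\Phi(x)=|x|$, and let
$\eta=\chi(|x|)$, where $\chi$ decreases from $1$ to $0$ across
$[24,26]$ and is adapted to $g_\Phi$. Where $\nabla\eta\ne0$ we have
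$W^q\lesssim\cE^{q/2-1}h$, and $\int_Th\lesssim\cE$. So \eqref{eta}
holds. By \eqref{young} with $k=1$,
\[
I_1+I_2+I_3+I_4\le C\Big(\int_T|w|^2+\cE^{q/2}+\cE^2\Big)\le C\mathcal B .
\]
In the remaining steps $a>20$.

\step{Step 3: coordinates in the tube.}
Rotate so that $V(0)=ae_1$. Let $n=\lfloor a\rfloor$ and
\[
Q=[-n,n]\times[-8,8]^2,\qquad
\Psi(\xi_1,\xi')=X_1\big(\xi_1/a,(0,\xi')\big),\qquad T=\Psi(Q).
\]
By Lemma~\ref{lem:flow}(i), $T+B_1\subset\Gamma$. We have
$\partial_1\Psi=a^{-1}D_xX_1\,V(0,\xi')$, and
$|V(0,\xi')-ae_1|\lesssim(a\cE)^{1/2}$ by Lemma~\ref{lem:flow}(ii). Hence
\[
|D\Psi-I|\le C\cE^{1/2}\le\tfrac1{10}\qquad\text{on }Q .
\]
As $Q$ is convex, $\Psi$ is bi-Lipschitz with constants $\frac9{10}$ and
$\frac{11}{10}$. We use $\xi=\Psi^{-1}(x)$ as coordinates on $T$. In
these coordinates,
\begin{equation}\label{straight}
V\cdot\nabla=a\,\partial_{\xi_1},\qquad
Z+B_1\subset\{|\xi_1|\le\tfrac a2+3,\ |\xi'|\le3\}.
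\end{equation}

For integers $-n\le i<n$, let $J_i=[i,i+1)$ and
$T_i=T\cap\{\xi_1\in J_i\}$. Let $g_0$ be given by Lemma~\ref{lem:slice}
for the function $\xi_1$ on $T$. Define
\[
E_i=E(\gamma(i/a))+\int_{J_i}g_0,\qquad
\bar E=\sum_iE_i\mathbf 1_{J_i},\qquad
g=g_0\mathbf 1_{[-n,n)}+\bar E,\qquad P=\int g .
\]
By \eqref{slow}, $\sum_iE(\gamma(i/a))\lesssim a\cE$ and
$E\lesssim E_i$ on $T_i+B_1$. Together with \eqref{slice1} and
Lemma~\ref{lem:flow}(iii), this gives
\begin{equation}\label{P}
\int_Th+\int_{T+B_1}d_1\lesssim P\lesssim a\cE,\qquad
\bar E\le\min\{g,P\},\qquad\int_{J_i}g\le2E_i .
\end{equation}

\step{Step 4: construction of the cutoff.}
On $[-n,n)$ define a slope and a damping rate by
\[
\lambda=\min\Big\{1,\frac gP\Big\},\qquad b=\frac{\bar E^2}{Pg}.
\]
Both take values in $(0,1]$ almost everywhere, and both have integral
at most $1$. Put
\[
\Phi=|\xi'|+\int_{-n}^{\xi_1}\lambda,\qquad
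\omega=\exp\Big(-\int_{-n}^{\xi_1}b\Big).
\]
The function $\Phi$ is Lipschitz on $T$ with a universal constant.
Lemma~\ref{lem:slice} gives $g_\Phi$ with $\int g_\Phi\lesssim P$.

Let $\chi$ decrease from $1$ to $0$ across $[4,6]$, adapted to $g_\Phi$.
Let $\zeta(\xi_1)$ equal $1$ for $|\xi_1|\le\frac a2+3$ and $0$ for
$|\xi_1|\ge n-1$, with both transitions adapted to $g$. These
transition intervals have length at least $a/4$, so $|\zeta'|\le8/a$.
Set
\[
\eta=\chi(\Phi)\,\zeta\,\omega,\qquad
G_1=\eta\,|\chi'(\Phi)|\,\zeta\,\omega,\qquad
G_2=\eta\,\chi(\Phi)\,|\zeta'|\,\omega .
\]
The function $\eta$ is supported in the interior of $T$, and it has the
first three properties in \eqref{eta}. By \eqref{straight},
\begin{equation}\label{deriv}
\tfrac12V\cdot\nabla\eta^2\le-a\lambda G_1-ab\,\eta^2+aG_2,\qquad
|\nabla\eta^2|\lesssim G_1+G_2+b\,\eta^2 .
\end{equation}

Where $G_1\ne0$, we have $g_\Phi(\Phi)\lesssim P$. There we may use
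\eqref{slice2} for either $\xi_1$ or $\Phi$, and
$\min\{g,P\}=P\lambda$. Where $G_2\ne0$, we have $g(\xi_1)\le P$.
Finally, $q\le4$ and \eqref{P} give
$b\,g^{q/2-1}\le\bar E^{q/2}/P\le P^{q/2-1}$. Consequently,
\begin{equation}\label{Wq}
W^qG_1\lesssim(P\lambda)^{\frac q2-1}h,\qquad
W^q(G_2+b\,\eta^2)\lesssim P^{\frac q2-1}h\qquad\text{a.e. in }T .
\end{equation}
Since $q>3$, this also proves the last property in \eqref{eta}.

\step{Step 5: absorption of the cubic flux.}
Insert the second bound of \eqref{deriv} in $I_2$. Apply \eqref{young}
with $k=a\lambda$ to the term containing $G_1$, and with $k=a$ to the
other two terms. Observe that
\[
(a\lambda)^{3-q}(P\lambda)^{\frac q2-1}
=a^{3-q}P^{\frac q2-1}\lambda^{2-\frac q2}\le a^{3-q}P^{\frac q2-1}.
\]
The first bound of \eqref{deriv}, together with \eqref{Wq} and
$aG_2\le8$, now gives
\begin{equation}\label{I12}
I_1+I_2\le-\frac a2\int b\,|\eta w|^2+C\int_T|w|^2+Ca^{3-q}P^{q/2}.
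\end{equation}
By \eqref{P} and \eqref{exps},
\[
a^{3-q}P^{q/2}\lesssim a\cE\,(a^\kappa\cE)^{\frac q2-1}\le a\cE N^{1/2}.
\]
So the last two terms in \eqref{I12} are at most $C\mathcal B$.

\step{Step 6: the Reynolds stress and the stretching term.}
Since $E\lesssim\bar E(\xi_1)$ on $T$ and $\bar E^2/b=Pg$, Young's
inequality gives
\begin{equation}\label{I3}
I_3\le\frac a4\int b\,|\eta w|^2+\frac{CP}a\int_Tg(\xi_1)\,dx
\le\frac a4\int b\,|\eta w|^2+Ca\cE^2 .
\end{equation}

Next, $I_4\le C\sum_iE_i^{1/2}\int_{T_i}|\eta w|^2$. The cells with
$E_i\le1$ contribute at most $C\int_T|w|^2$. Fix a cell with $E_i>1$.
For a large constant $L$, chosen below, let
\[
A_i=\{\tau\in J_i:\ ab(\tau)<LE_i^{1/2}\}
=\Big\{\tau\in J_i:\ g(\tau)>\frac{aE_i^{3/2}}{LP}\Big\}.
\]
Chebyshev's inequality and \eqref{P} give
$|A_i|\lesssim L\cE E_i^{-1/2}$. If $\cE$ is small in terms of $L$, we
can choose $\ell_i$, the reciprocal of an integer, with
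\[
2|A_i|\le\ell_i\le CL\cE E_i^{-1/2}\le\tfrac12 .
\]
Divide $J_i\times[-8,8]^2$ into cubes of side $\ell_i$. In each cube
$Q'$, the set $Q''=Q'\cap\{\xi_1\notin A_i\}$ has at least half of the
volume. Averaging the inequality
$|v(\xi)|^2\le2|v(\tilde\xi)|^2+2|v(\xi)-v(\tilde\xi)|^2$ over
$\tilde\xi\in Q''$ gives
\[
\int_{Q'}|v|^2\le4\int_{Q''}|v|^2+C\ell_i^{2s}\iint_{Q'\times Q'}
\frac{|v(\xi)-v(\tilde\xi)|^2}{|\xi-\tilde\xi|^{3+2s}}\,d\xi\,d\tilde\xi .
\]
Take $v=(\eta w)\circ\Psi$ and sum over the cubes. Each set $\Psi(Q')$
has diameter less than one, and
\[
\int_{T_i}d_1[\eta w]\lesssim\int_{T_i}(d_1+O+|w|^2)\lesssim E_i .
\]
Therefore
\[
E_i^{1/2}\int_{T_i}|\eta w|^2\le\frac CL\int_{T_i}ab\,|\eta w|^2
+C_L\,E_i^{\frac12-s}\cE^{2s}\,E_i .
\]

If $s\ge\frac12$, then $E_i^{1/2-s}\cE^{2s}\le\cE^{1/2}=N^{1/2}$. If
$s<\frac12$, then $E_i\lesssim a\cE$ and $\frac12-s\le\frac\kappa2$, so
\[
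E_i^{\frac12-s}\cE^{2s}\lesssim a^{\frac12-s}\cE^{\frac12+s}\le N^{1/2}.
\]
Fix $L$ sufficiently large, and sum over $i$ using
$\sum_iE_i\lesssim a\cE$. We obtain
\begin{equation}\label{I4}
I_4\le\frac a4\int b\,|\eta w|^2+C\mathcal B .
\end{equation}
The sum of \eqref{I12}, \eqref{I3} and \eqref{I4} gives \eqref{goal}.
\end{proof}

\section{Improvement at a smaller scale}

Set
\[
\mu=\min\{2s,4s-1\},\qquad\nu=\max\{0,1-2s\}.
\]
The equation yields decay of the weaker quantity $\cO$, and
Proposition~\ref{prop:cacc} transfers this decay to $\cE$.

\begin{proposition}\label{prop:step}
There is a constant $C_*=C_*(s)$ with the following property. For every
$\theta=2^{-l}\le\frac14$ there are $\varepsilon(\theta)>0$ and
$C_\theta$ such that $N\le\varepsilon(\theta)$ implies
\begin{align}
\cE(0,\theta)&\le C_*\theta^\mu\cE+C_\theta(\cO+F),\label{stepE}\\
\cO(0,\theta)&\le C_*\theta^\mu\cE+C_\theta F,\label{stepO}\\
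1+a(0,\theta)&\le3\theta^{-\nu}(1+a).\label{stepa}
\end{align}
\end{proposition}

\begin{proof}
The bound \eqref{stepa} follows from Lemma~\ref{lem:flow}(iv). Note also
that $\theta^{2s}\le\frac12$.

\step{Step 1: the tails and the dissipation.}
If $y\notin B_1(\gamma(t))$, Lemma~\ref{lem:flow}(iv) gives
$K_\theta(X_\theta(t,0)-y)\lesssim\theta K(\gamma(t)-y)$. Since
$o_\theta\le d_\theta\le d_1$, these points contribute at most
$C\theta^{4s-1}\cE$ to each of $\cE(0,\theta)$ and $\cO(0,\theta)$. On
$B_1(\gamma(t))$ we use $K_\theta\le\theta^{-3}$ and \eqref{cacc}:
\[
\cE(0,\theta)\le C\theta^{4s-1}\cE
+C\theta^{4s-5}\big(\cO+F+N^{1/2}\cE\big).
\]
This proves \eqref{stepE} when $\varepsilon(\theta)$ is small.

\step{Step 2: low frequencies in the moving frame.}
Let $v(t,y)=u(\gamma(t)+y)-V(\gamma(t))$. By \eqref{slow} and
\eqref{gradV},
\[
|v(t,y)|\le|w(\gamma(t)+y)|+C(1+|y|)^3E(\gamma(t))^{1/2}.
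\]
Hence
\begin{equation}\label{vweight}
\int(1+|y|)^{-10}|v(t,y)|^2\,dy\lesssim E(\gamma(t)).
\end{equation}

Let $S_j$ be the usual smooth projection to frequencies
$\lesssim2^j$. Put $\Delta_j=S_j-S_{j-1}$ for $j\ge1$, and let
$\mathbb P$ be the Leray projection. For a constant vector $c$,
\[
\dv(u\otimes u)=\dv\big((u-c)\otimes(u-c)\big)+c\cdot\nabla u .
\]
Taking $c=\gamma'(t)$, we see that the bounded smooth field $\Delta_jv$
satisfies
\[
\big(\partial_t+\Ls\big)\Delta_jv
=-\Delta_j\mathbb P\dv(v\otimes v)+(\Delta_jf)(\gamma(t)+\cdot).
\]

Let $M$ be a symbol that is homogeneous of degree $k$ and smooth away
from the origin. Rescaling and integrating by parts shows that the
kernel of $M(D)e^{-\tau\Ls}\Delta_j$ is bounded by
\[
C\,2^{(3+k)j}e^{-c\tau2^{2sj}}(1+2^j|y|)^{-10},\qquad\tau\ge0 .
\]
Choose $t_0\in[-1,-\frac34]$ with $E(\gamma(t_0))\le4\cE$. Duhamel's
formula from $t_0$ and \eqref{vweight} give, for $|t|\le\frac12$ and
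$|y|\le2$,
\[
|\nabla\Delta_jv(t,y)|\lesssim
2^{4j}e^{-c2^{2sj}/4}\cE^{1/2}+2^{5j}\cE+2^jF^{1/2}.
\]
Also $|\nabla S_0v(t,y)|\lesssim E(\gamma(t))^{1/2}$, again by
\eqref{vweight}. Summing over $1\le j\le J$, we find
\begin{equation}\label{low}
\sup_{B_2}|\nabla S_Jv(t)|^2\le
C\big(E(\gamma(t))+\cE\big)+C_J(\cE^2+F),\qquad|t|\le\tfrac12,
\end{equation}
where $C$ does not depend on $J$.

\step{Step 3: high frequencies and conclusion.}
The kernel of $S_J$ has integral one. It is bounded by
$C2^{-2sJ}|z|^{-3-2s}$ for $|z|<1$ and by $C2^{-2sJ}|z|^{-10}$ for
$|z|\ge1$. The Cauchy--Schwarz inequality and \eqref{vweight} give
\begin{equation}\label{high}
\int_{B_2}|v(t)-S_Jv(t)|^2\lesssim2^{-2sJ}E(\gamma(t)).
\end{equation}
Writing $v=S_Jv+(v-S_Jv)$ in the definition of $o_\theta$, we have
\[
\int_{B_1(\gamma(t))}K_\theta\big(X_\theta(t,0)-y\big)\,o_\theta(y)\,dy
\lesssim\theta^{2-2s}\sup_{B_2}|\nabla S_Jv|^2
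+\theta^{-3-2s}\int_{B_2}|v-S_Jv|^2 .
\]
Insert \eqref{low} and \eqref{high}, integrate in time, and add the
tails from Step~1. This gives
\[
\cO(0,\theta)\le C\big(\theta^{2s}+\theta^{4s-1}
+\theta^{2s-5}2^{-2sJ}\big)\cE+C_J(\cE^2+F).
\]
Choose $J$ with $2^{-2sJ}\le\theta^5$, and then $\varepsilon(\theta)$
with $C_J\varepsilon(\theta)\le\theta^\mu$. This proves \eqref{stepO}.
\end{proof}

\section{Proofs of the main results}
\subsection{The regularity criterion}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
By scaling we take $x_0=0$ and $r=1$.

\step{Step 1: choice of the parameters.}
Let $\delta=\min\{s,1-s\}-\alpha>0$, and put $\mu'=\mu-\delta$ and
$\nu'=\nu+\delta$. In each of the cases $s\le\frac12$ and $s\ge\frac12$,
a direct computation gives
\begin{equation}\label{gap}
\mu'-\nu'=2(\alpha+2s-1)>0 .
\end{equation}
Fix a dyadic $\theta\le\frac14$, and then an integer $m\ge1$, such that
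\[
C_*\theta^\delta\le\tfrac12,\qquad3\theta^\delta\le1,\qquad
C_\theta C_*\theta^{m\delta-\mu'}\le\tfrac14 .
\]
Let $\bar\varepsilon=\min\{\varepsilon(\theta),\varepsilon(\theta^m)\}$.

Fix $x\in B_1$. Denote by $\cE_k,\cO_k,a_k,F_k$ the values of our four
quantities at $(x,\theta^k)$, and put $N_k=(1+a_k)^\kappa\cE_k$. By
\eqref{slow}, \eqref{gradV} and Lemma~\ref{lem:flow}(i),(ii), we have
$\cE_0\lesssim\cE(0,1)$ and $1+a_0\lesssim1+a(0,1)$. Therefore
\begin{equation}\label{start}
(1+a_0)^\kappa(\cE_0+F_0)\le C\varepsilon_* .
\end{equation}
Also $F_k=\theta^{(8s-2)k}F_0\le\theta^{\mu'k}F_0$.

\step{Step 2: induction over the scales.}
Put $Y_k=\theta^{-\mu'k}\cE_k$. Suppose that $N_i\le\bar\varepsilon$ for
all $i\le k$. By \eqref{stepa},
\begin{equation}\label{ak}
1+a_{k+1}\le\theta^{-\nu'(k+1)}(1+a_0).
\end{equation}
If $k<m$, then \eqref{stepE} and $\cO_k\le\cE_k$ give
$Y_{k+1}\le C'(Y_k+F_0)$. Here and below $C'$ depends only on $s$ and
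$\alpha$. If $k\ge m$, we use \eqref{stepE} at scale $\theta^k$, and we
bound $\cO_k$ by \eqref{stepO} at scale $\theta^{k-m}$ with ratio
$\theta^m$. This gives
\[
Y_{k+1}\le\tfrac12Y_k+\tfrac14Y_{k-m}+C'F_0 .
\]
These recurrences imply
\begin{equation}\label{Yk}
Y_i\le C''(\cE_0+F_0)\qquad\text{for }i\le k+1,
\end{equation}
with $C''=C''(s,\alpha)$ independent of $k$. Since $\kappa<1$ and
$\nu'<\mu'$, the bounds \eqref{start}, \eqref{ak} and \eqref{Yk} give
\[
N_{k+1}\le CC''\theta^{(\mu'-\kappa\nu')(k+1)}\varepsilon_*
\le\bar\varepsilon
\]
if $\varepsilon_*$ is small. The condition $N_0\le\bar\varepsilon$
follows from \eqref{start}. By induction, \eqref{ak} and \eqref{Yk} hold
for all $k$.

\step{Step 3: H\"older continuity.}
Let $\rho=\theta^k$. The rescaled form of Lemma~\ref{lem:flow}(ii) gives
\[
\rho^{6s-2}(K_\rho*d_\rho)(x)\lesssim(1+a_k)\cE_k
\le C'(1+a(0,1))\rho^{\mu'-\nu'}.
\]
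By \eqref{gap},
\[
m_\rho(x)^2\lesssim\rho^{2s}(K_\rho*d_\rho)(x)
\le C'(1+a(0,1))\rho^{2\alpha}.
\]
This holds for every $x\in B_1$ and every $k\ge0$. By \eqref{osc} and
Campanato's characterization of H\"older spaces,
$u\in C^\alpha_{\rm loc}(B_1)$.
\end{proof}

\subsection{The size of the singular set}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Fix $\alpha$ as in Theorem~\ref{thm:eps}, and let
$\cS_r=\{x:\dist(x,\cS)<r\}$. Condition \eqref{crit} fails at $(x,r)$
for every $x\in\cS_r$. Since $X_r(t,\cdot)$ preserves volume and
$[u]_s<\infty$,
\begin{equation}\label{fubini}
\int_{\R^3}\cE(x,r)\,dx=2\|K\|_{L^1}\,r^{6s-2}\int_{\R^3}d_r
=o(r^{6s-2})\qquad\text{as }r\to0 .
\end{equation}

Suppose first that $s\ge\frac12$. For small $r$ we have
$F(r)\le\varepsilon_*/2$, so $\cE(x,r)\ge\varepsilon_*/2$ on $\cS_r$.
Chebyshev's inequality gives $|\cS_r|=o(r^{6s-2})$, which is
\eqref{mink}.

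Now let $\frac{\sqrt3-1}2<s<\frac12$ and $r<1$. Put
\[
\beta=6s-2-\kappa(1-2s)=\frac{2s^2+2s-1}s>0,\qquad
A=r^{-\beta/(\kappa+2^*)}>1 .
\]
Since
\[
\frac{2^*\beta}{\kappa+2^*}=\frac{6(2s^2+2s-1)}{3-2s+4s^2}=3-D(s),
\]
we have $D(s)<3$ and
\begin{equation}\label{balance}
A^\kappa r^\beta=A^{-2^*}=r^{3-D(s)}.
\end{equation}
As $r\to0$, we have $A\to\infty$ and $u_r\to u$ in $L^{2^*}$. Hence
\[
|\{|u_r|>A\}|\le|\{|u|>A/2\}|+|\{|u_r-u|>A/2\}|=o(A^{-2^*}).
\]
On the set $\{|u_r|\le A\}$ we have
$(1+a(x,r))^\kappa\le2A^\kappa r^{-\kappa(1-2s)}$. There
\[
(1+a(x,r))^\kappa F(r)\le2\|f\|_{L^\infty}^2\,r^{2s}A^\kappa r^\beta
\le\varepsilon_*/2
\]
for small $r$. Chebyshev's inequality and \eqref{fubini} give
\[
|\cS_r\cap\{|u_r|\le A\}|\le\frac4{\varepsilon_*}A^\kappa
r^{-\kappa(1-2s)}\int_{\R^3}\cE(x,r)\,dx=o(A^\kappa r^\beta).
\]
With \eqref{balance}, this proves \eqref{mink}.

In both cases, a maximal $2r$-separated subset of $\cS$ has at most
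$Cr^{-3}|\cS_r|=o(r^{-D(s)})$ points. So the closed set $\cS$ is
bounded, and the statements on its dimension and Hausdorff measure
follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Proposition~\ref{prop:exist} provides a suitable weak solution. Apply
Theorem~\ref{thm:dim} and Lemma~\ref{lem:smooth} to it.
\end{proof}

\appendix
\section{Existence and higher regularity}

\begin{proposition}\label{prop:exist}
Let $\frac13<s<\frac56$, and let $f\in L^\infty\cap\dot H^{-s}$ be
divergence free. Then \eqref{NS} has a suitable weak solution.
\end{proposition}

\begin{proof}
The point is to pass to the limit in \eqref{LEI} without compactness in
$L^3_{\rm loc}$.

\step{Step 1: approximation.}
For $k\ge1$, the Galerkin method gives a divergence-free weak solution
$u^k\in H^1(\R^3)$ of
\[
k^{-1}(1-\Delta)u^k+\Ls u^k+\dv(u^k\otimes u^k)+\nabla p^k=f,
\qquad p^k=\mathcal R_i\mathcal R_j(u_i^ku_j^k),
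\]
with $k^{-1}\|u^k\|_{H^1}^2+[u^k]_s^2\le\|f\|_{\dot H^{-s}}^2$. Along a
subsequence, $u^k\rightharpoonup u$ in $\dot H^s$ and $u^k\to u$ in
$L^t_{\rm loc}$ for all $t<2^*$. The tails
$\int_{|y|>\rho}|y|^{-3}|u^k|^2dy$ tend to zero uniformly as
$\rho\to\infty$. So the Calder\'on--Zygmund estimate gives
$p^k\to p=\mathcal R_i\mathcal R_j(u_iu_j)$ in $L^1_{\rm loc}$. Thus
$(u,p)$ satisfies (i) and (ii) of Definition~\ref{def}. We may also
assume that
\[
j^k:=\big(\tfrac12|u^k|^2+p^k\big)u^k\longrightarrow
j:=\big(\tfrac12|u|^2+p\big)u\qquad\text{a.e.}
\]

Every term of the approximate equation lies in $H^{-1}$. We can
therefore test it with $u^k\psi$, where $\psi\ge0$ is Lipschitz with
compact support. This gives
\begin{equation}\label{LEIk}
\langle u^k,u^k\psi\rangle_s\le\int j^k\cdot\nabla\psi
+\int f\cdot u^k\psi+Ck^{-1/2}\|\nabla\psi\|_{L^\infty},
\end{equation}
where $C$ depends only on $s$, $f$ and a bounded set containing
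$\supp\psi$.

\step{Step 2: lower semicontinuity.}
Suppose that $v^k\rightharpoonup v$ in $\dot H^s$. Suppose also that
$0\le\psi^k\to\psi$ uniformly, with uniformly bounded supports and
Lipschitz constants. Then
\begin{equation}\label{lsc}
\langle v,v\psi\rangle_s\le\liminf_{k\to\infty}\langle v^k,v^k\psi^k\rangle_s .
\end{equation}
To see this, write the numerator in $\langle v^k,v^k\psi^k\rangle_s$ as
\[
\psi^k(x)|v^k(x)-v^k(y)|^2
+(v^k(x)-v^k(y))\cdot v^k(y)\,(\psi^k(x)-\psi^k(y)).
\]
Fatou's lemma applies to the first term. The second term converges,
because $v^k(y)(\psi^k(x)-\psi^k(y))|x-y|^{-3/2-s}$ converges strongly
in $L^2(\R^6)$. This strong convergence follows from dominated
convergence and from $v^k\to v$ in $L^2((1+|y|)^{-3-2s}dy)$.

\step{Step 3: modification of the test function.}
Let $\phi$ be as in Definition~\ref{def}(iii), and let $T=\supp\phi$.
Apply Lemma~\ref{lem:slice} to $u^k$ with $\Phi=\phi$. This gives
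functions $g^k$ with $\|g^k\|_{L^1}\le C$. For $M>0$ define
\[
\psi^k(x)=\big|\{\tau\in(0,\phi(x)):g^k(\tau)\le M\}\big| .
\]
Then
\[
0\le\psi^k\le\phi\le\psi^k+C/M,\qquad
\nabla\psi^k=\mathbf 1_{\{g^k(\phi)\le M\}}\nabla\phi\quad\text{a.e.}
\]
The functions $\varrho*u^k$ and $\varrho*p^k$ are uniformly bounded.
Hence \eqref{moll2}, \eqref{slice1} and \eqref{slice2} show that
$j^k\cdot\nabla\psi^k$ is bounded in $L^{q/3}(T)$. Since $q>3$, this
sequence is equi-integrable.

Along a subsequence, $\psi^k\to\psi_M$ uniformly and
$\nabla\psi^k\to\nabla\psi_M$ weak-$*$ in $L^\infty$, with
$|\nabla\psi_M|\le|\nabla\phi|$. In particular
$j\cdot\nabla\psi_M\in L^1$, by \eqref{adm}. By Egorov's theorem,
outside a set of arbitrarily small measure $j$ is bounded and
$j^k\to j$ uniformly. It follows that
$\int j^k\cdot\nabla\psi^k\to\int j\cdot\nabla\psi_M$. By \eqref{LEIk}
and \eqref{lsc}, the inequality \eqref{LEI} holds for $\psi_M$.

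Finally let $M\to\infty$. Then $\psi_M\to\phi$ uniformly and
$\nabla\psi_M\to\nabla\phi$ weak-$*$. Since
$|j\cdot\nabla\psi_M|\le|j||\nabla\phi|\in L^1$, truncating $j$ shows
that $\int j\cdot\nabla\psi_M\to\int j\cdot\nabla\phi$. A second use of
\eqref{lsc} proves \eqref{LEI} for $\phi$.
\end{proof}

The last lemma is a local version of the bootstrap of Constantin and Wu
\cite{CWu08}. It uses the frequency-localized maximum principle of Wang
and Zhang \cite{WZ11}, for which we include a short proof.

\begin{lemma}\label{lem:smooth}
Let $(u,p)$ satisfy {\rm(i)} and {\rm(ii)} of Definition~\ref{def}.
Suppose that $f$ is smooth in a ball $B$, and that
$u\in C^\alpha_{\rm loc}(B)$ with $\max\{0,1-2s\}<\alpha<1$. Then
$u\in C^\infty(B)$.
\end{lemma}

\begin{proof}
Let $C^t_*$ denote the H\"older--Zygmund spaces, and put
$\delta=\min\{1,\alpha+2s-1\}>0$. Suppose that $u\in C^t_{\rm loc}(B)$,
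where $t=k+\beta\ge\alpha$, $k\ge0$ is an integer and $0<\beta<1$. It
suffices to prove that $u\in C^{t+\delta}_{*,\rm loc}(B)$. In this proof
constants may depend on $u$ and on the cutoffs.

If $k=0$, subtracting the constant $u(x)$ in the pressure equation gives
$|\Delta_jp(x)|\lesssim2^{-2tj}$, locally uniformly in $B$. If $k\ge1$,
then $-\Delta p=\partial_iu_l\,\partial_lu_i\in C^{t-1}_{\rm loc}(B)$.
In both cases $\nabla p\in C^{t+\alpha-1}_{*,\rm loc}(B)$. Hence, if $v$
is a derivative of order $k$ of a component of $u$,
\[
\Ls v+\dv(uv)=G\in C^{\beta+\alpha-1}_{*,\rm loc}(B).
\]
For $\chi\in C_c^\infty(B)$, the function $U=\chi v\in C^\beta(\R^3)$
satisfies
\[
\Ls U+\dv(uU)=\widetilde G:=\chi G+(u\cdot\nabla\chi)v+[\Ls,\chi]v .
\]
The commutator has order $2s-1$, and the part of $u$ away from
$\supp\chi$ contributes a smooth function to it. Therefore
\begin{equation}\label{Gt}
\|\Delta_j\widetilde G\|_{L^\infty}\lesssim
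2^{-j(\beta+\alpha-1)}+2^{-j(\beta+1-2s)},\qquad j\ge1 .
\end{equation}

Let $U_j=\Delta_jU$, and let $|U_j|$ attain its maximum $M_j$ at $x_j$.
After a change of sign, $U_j(x_j)=M_j$. If $x_j$ lies outside a fixed
compact neighborhood of $\supp\chi$ in $B$, then $M_j$ is bounded by a
constant times any negative power of $2^j$. Otherwise, let $k_j$ be the
kernel of $\Delta_j$. Since $\nabla U_j(x_j)=0$ and $\dv u=0$,
\[
\Delta_j\dv(uU)(x_j)
=\int\nabla k_j(x_j-y)\cdot\big(u(y)-u(x_j)\big)\big(U(y)-U(x_j)\big)\,dy,
\]
and this is bounded by $C2^{-j(\beta+\alpha-1)}$.

Choose a Schwartz function $\psi\ge0$ with integral one whose Fourier
transform is supported so near the origin that $\psi_j*U_j=0$, where
$\psi_j=2^{3j}\psi(2^j\cdot)$. As
$\psi_j(z)\lesssim2^{-2sj}|z|^{-3-2s}$ and $x_j$ is a maximum point,
\[
M_j=\int\psi_j(z)\big(U_j(x_j)-U_j(x_j-z)\big)\,dz
\lesssim2^{-2sj}\Ls U_j(x_j).
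\]
The equation for $U$ and \eqref{Gt} now give
$M_j\lesssim2^{-j(\beta+\delta)}$. Thus $U\in C_*^{\beta+\delta}$, as
required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD23} D. Albritton and H. Dong, \emph{Regularity properties of
passive scalars with rough divergence-free drifts}, Arch. Ration. Mech.
Anal. 247 (2023).

\bibitem{BS21} P. Bella and M. Sch\"affner, \emph{Local boundedness and
Harnack inequality for solutions of linear nonuniformly elliptic
equations}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{CKN82} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial
regularity of suitable weak solutions of the Navier--Stokes equations},
Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{Chen18} E. Chen, \emph{Partial regularity for the steady
hyperdissipative fractional Navier--Stokes equations},
arXiv:1803.08096.

\bibitem{CW16} Y. Chen and C. Wei, \emph{Partial regularity of solutions
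to the fractional Navier--Stokes equations}, Discrete Contin. Dyn. Syst.
36 (2016).

\bibitem{CH20} M. Colombo and S. Haffter, \emph{Estimate on the
dimension of the singular set of the supercritical surface
quasigeostrophic equation}, arXiv:2012.12006.

\bibitem{CWu08} P. Constantin and J. Wu, \emph{Regularity of H\"older
continuous solutions of the supercritical quasi-geostrophic equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{DS12} H. Dong and R. M. Strain, \emph{On partial regularity of
steady-state solutions to the 6D Navier--Stokes equations}, Indiana
Univ. Math. J. 61 (2012).

\bibitem{GM17} X. Guo and Y. Men, \emph{On partial regularity of
suitable weak solutions to the stationary fractional Navier--Stokes
equations in dimension four and five}, Acta Math. Sin. (Engl. Ser.) 33
(2017).

\bibitem{He72} L. I. Hedberg, \emph{On certain convolution
inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

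\bibitem{KO22} H. Kwon and W. S. O\.za\'nski, \emph{Local regularity of
weak solutions of the hypodissipative Navier--Stokes equations},
arXiv:2010.12105.

\bibitem{LY26} S. Li and J. Yu, \emph{Single-scale regularity from
Dirichlet energy for the five-dimensional stationary Navier--Stokes
equations}, arXiv:2611.09289.

\bibitem{RWW17} W. Ren, Y. Wang and G. Wu, \emph{Remarks on the singular
set of suitable weak solutions to the 3D Navier--Stokes equations},
arXiv:1709.01319.

\bibitem{Sch77} V. Scheffer, \emph{Hausdorff measure and the
Navier--Stokes equations}, Comm. Math. Phys. 55 (1977), 97--112.

\bibitem{St88} M. Struwe, \emph{On partial regularity results for the
Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 437--458.

\bibitem{TY15} L. Tang and Y. Yu, \emph{Partial regularity of suitable
weak solutions to the fractional Navier--Stokes equations}, Comm. Math.
Phys. 334 (2015).

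\bibitem{TY16} L. Tang and Y. Yu, \emph{Partial H\"older regularity of
the steady fractional Navier--Stokes equations}, Calc. Var. Partial
Differential Equations 55 (2016).

\bibitem{Va10} A. Vasseur, \emph{Higher derivatives estimate for the 3D
Navier--Stokes equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
27 (2010).

\bibitem{WZ11} H. Wang and Z. Zhang, \emph{A frequency localized maximum
principle applied to the 2D quasi-geostrophic equation}, Comm. Math.
Phys. 301 (2011).

\bibitem{WY19} Y. Wang and M. Yang, \emph{Improved bounds for box
dimensions of potential singular points to the Navier--Stokes
equations}, arXiv:1812.00900.

\end{thebibliography}
\end{document}
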